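# From the dual spectral curve to open intersection theory of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the generating function of the open intersection numbers on a surface with any number of handles and boundaries. The KdV parameters are arbitrary, and each boundary carries its own marked point parameter. Beyond the disk and the cylinder, the result is a rational function of the disk variables. It is the integral of an Eynard–Orantin differential on the spectral curve of minimal gravity, with the boundary cosmological constant $\mu_B$ and the parameter $s$ exchanged. We also obtain closed formulas for the pants, the kettle and the sphere with any number of holes, and the asymptotics for many boundary points.

## 1 Introduction

Two-dimensional gravity and intersection theory on the moduli spaces of closed Riemann surfaces are governed by the same KdV hierarchy [1,2]. The open intersection theory of [3] extends this picture to surfaces with boundaries. Its generating function (GF) depends on the KdV parameters and on a parameter $s$ that counts boundary marked points. The exponential of the GF is a Laplace transform of the KdV wave function [4,5].

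Alexandrov, Muraki and Rim [6] interpreted the variable conjugate to $s$ as the boundary cosmological constant $\mu_B$ of minimal gravity. They obtained compact formulas for the GF on a disk and on a cylinder. They left open the higher orders in the doubled genus $\bar g$, the separation of topologies with the same $\bar g$, and the open version of the $p$–$q$ duality.

The best result on the higher orders is due to Okuyama and Sakai [7]. They showed that each order is a polynomial in genus zero quantities, and gave an algorithm which they carried to $\bar g=15$. Their GF sums over all topologies of a given $\bar g$.

The numbers for a single topology, with a prescribed number of points on each boundary, were defined by Alexandrov, Buryak and Tessler [8]. Their sums over the distributions of boundary points were conjectured there to be described by the Kontsevich–Penner model (see also [9]). That model has explicit correlators [10,11] and a modified topological recursion [12,13]. We know of no earlier formula for the GF of a single topology beyond $\bar g=1$.

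In this paper we determine the GF $F_{h,b}$ for every number $h$ of handles and $b$ of boundaries. There are three results.

1. $F_{h,b}$ is given by the ordinary topological recursion [14] on the dual spectral curve, eq. (4.3). In particular it is a finite combination of closed intersection numbers with explicit rational coefficients.
2. For $h=0$ and any $b\ge3$ there is a closed formula in terms of the disk function alone, eq. (4.16).
3. With many points on each boundary, the open numbers approach the closed $b$-point function of genus $h$, eq. (4.17).

Several ideas come from earlier work. The $p$–$q$ duality is known to be a Fourier transform [15], and a case of the $x$–$y$ swap of topological recursion [16,17]. The swap was recently applied to the resonance transformations of minimal gravity [18]. Wronskians of wave functions describe several branes [19]. Loop equations for linear systems, including the KP reductions, were derived in [20]. What we add is the identification of the dual correlators with the geometric open invariants, one topology at a time.

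The paper is organized as follows. Section 2 collects the definitions and the known results that we use. Section 3 shows that the GFs are rational. Section 4 contains the three results, and section 5 is the summary and discussion. Appendix A derives an auxiliary Wronskian formula.

## 2 Closed and open intersection theory

### 2.1 Riemann surfaces without boundary

Let $F^c=\sum_g\lambda^{2g-2}F^c_{(g)}$ be the GF of the closed numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^c_g$. We write $\partial_n=\partial/\partial t_n$, $D=\lambda\partial_0$ and $u=D^2F^c$.

Each intersection number involves finitely many $t_n$. We therefore lose nothing by setting $t_n=0$ for $n>p$, with $p\ge2$ arbitrary. Let $w=t_0+\dots$ be the power series root of the string polynomial. As in [6], define $\xi_n$ by

$$\sum_{m=0}^p t_m\frac{v^m}{m!}-v=-\sum_{n=1}^p\xi_n\frac{(v-w)^n}{n!}.\tag{2.1}$$

Then $w,\xi_1,\dots,\xi_p$ are coordinates, the $t_n$ are polynomials in them, and

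$$\xi_1\partial_0=\partial_w+\sum_{n=1}^{p-1}\xi_{n+1}\partial_{\xi_n}.\tag{2.2}$$

It is known [21] that $u=w+O(\lambda^2)$, with all coefficients in the ring $A=\mathbb Q[w,\xi_1^{\pm1},\xi_2,\dots,\xi_p]$.

### 2.2 Riemann surfaces with boundaries

Consider surfaces with $h$ handles and $b$ boundaries, which carry $\bar k=(k_1,\dots,k_b)$ marked points. Put $k=\sum k_i$ and $\bar g=2h+b-1$. The very refined open intersection number $\langle\tau_{\alpha_1}\cdots\tau_{\alpha_l}\sigma^{\bar k}\rangle_h$ of [8] vanishes unless

$$2\sum_j\alpha_j=3\bar g-3+k+2l.\tag{2.3}$$

Let $\mathrm{Aut}\,\bar k$ be the group of permutations that fix $\bar k$. We define

$$F_{h,b}(s_1,\dots,s_b)=\sum_{k_1,\dots,k_b\ge0}\frac{|\mathrm{Aut}\,\bar k|}{k!}\prod_i s_i^{k_i}\sum_{l,\alpha}\frac{t_{\alpha_1}\cdots t_{\alpha_l}}{l!}\langle\tau_{\alpha_1}\cdots\tau_{\alpha_l}\sigma^{\bar k}\rangle_h .\tag{2.4}$$

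The GF studied in [3,6,7] is recovered on the diagonal:

$$F^o=\sum_{\bar g}\lambda^{\bar g-1}F^o_{(\bar g)},\qquad F^o_{(\bar g)}(s)=\sum_{2h+b-1=\bar g}\frac{1}{b!}F_{h,b}(s,\dots,s).\tag{2.5}$$

The function $\psi=e^{F^o}$ satisfies the linear equations [4,5]

$$\lambda\partial_s\psi=Q\psi,\quad \lambda\partial_n\psi=M_n\psi;\qquad Q=\tfrac12D^2+u,\quad M_n=\frac{(2Q)_+^{n+1/2}}{(2n+1)!!}.\tag{2.6}$$

The string and dilaton equations read [3,5]

$$\partial_0F^o=\sum_nt_{n+1}\partial_nF^o+\frac s\lambda,\tag{2.7}$$

$$\Big(\sum_n(t_n-\delta_{n,1})\partial_n+s\partial_s+\bar g-1\Big)F^o_{(\bar g)}=-\tfrac12\delta_{\bar g,1}.\tag{2.8}$$

We extend $F_{h,b}$ multilinearly to divisors $\mathcal D=\sum n_i[s_i]$, and write $F_{h,b}(\mathcal D^b)$ when all arguments equal $\mathcal D$. Let $W(f_1,\dots,f_N)=\det(D^{j-1}f_i)$ and $\Delta(s)=\prod_{i<j}(s_j-s_i)$. For $\mathcal D=[s_1]+\dots+[s_N]$ one has

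$$\exp\sum_{h,b}\frac{\lambda^{2h-2+b}}{b!}F_{h,b}(\mathcal D^b)=\frac{W(\psi(s_1),\dots,\psi(s_N))}{\Delta(s)}.\tag{2.9}$$

Appendix A derives (2.9) from the matrix integral of [8].

## 3 Generating functions in the disk variable

### 3.1 Generating function on a disk and on a cylinder

By (2.6) and (2.7),

$$\hat S\psi=s\psi,\qquad \hat S=D-\sum_{n=0}^{p-1}t_{n+1}M_n.\tag{3.1}$$

The operator $\hat S$ has order $r=2p-1$ and no $D^{r-1}$ term. Its leading coefficient $c=\xi_p/r!!$ does not depend on $t_0$. Its symbol at $\lambda=0$ is

$$S(z)=\sum_{n=0}^{p-1}\frac{\xi_{n+1}z^{2n+1}}{(2n+1)!!}.\tag{3.2}$$

The leading order of (3.1) shows that $z=\partial_0F^o_{(0)}$ is the power series solution of $S(z)=s$. We call $z$ the disk variable. From (2.2),

$$\partial_sz=\frac1{S'(z)},\qquad \dot z\equiv\partial_0z=\frac1z\Big(\frac1{S'(z)}-\frac1{\xi_1}\Big).\tag{3.3}$$

From now on we write the arguments of $F_{h,b}$ as $z_i$, where $S(z_i)=s_i$.

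The leading order of $\lambda\partial_s\psi=Q\psi$ gives the disk formula of [6]:

$$F_{0,1}(z)=\int_0^zx\,dS,\qquad x(z)=w+\frac{z^2}2=-\mu_B.\tag{3.4}$$

The order $\lambda^0$ in the logarithm of (2.9), with $N=2$, gives

$$F_{0,2}(z_1,z_2)=\log\frac{z_1-z_2}{s_1-s_2}.\tag{3.5}$$

Its diagonal is the cylinder formula of [6], $F^o_{(1)}=-\frac12\log S'(z)$.

### 3.2 Higher $\bar g$-expansion

We now show that for $2h-2+b>0$

$$F_{h,b}\in A\big[z_1,\dots,z_b,\ 1/S'(z_1),\dots,1/S'(z_b)\big],\qquad F_{h,b}\big|_{z_i=\infty}=0.\tag{3.6}$$

Let $\mathcal R=A[z,1/S'(z)]$. By (3.3), $\partial_0$ preserves $\mathcal R$ and does not increase the growth at $z=\infty$. Also $\dot z=O(1/z)$.

**Derivatives of $F^o$.** Put $R_j=D^j\psi/\psi$, so that $R_1=\sum\lambda^{\bar g}\partial_0F^o_{(\bar g)}$ and $R_{j+1}=DR_j+R_1R_j$. The order $\lambda^{\bar g}$ of (3.1) expresses $S'(z)\,\partial_0F^o_{(\bar g)}$ as a differential polynomial in the lower orders of $R_1$.

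Assume that these lower orders, apart from $z$ itself, lie in $\mathcal R$ and are $O(1/z)$. The $\lambda$-corrections to $\hat S$ have order at most $r-2$, so this polynomial is $O(z^{r-2})$. By induction, $\partial_0F^o_{(\bar g)}$ lies in $\mathcal R$ and is $O(1/z)$ for all $\bar g\ge1$. Hence

$$R_j\in\mathcal R[[\lambda]],\qquad R_j=z^j+\lambda\,O(z^{j-2})\ \text{ order by order in }\lambda.\tag{3.7}$$

By (2.6), all first derivatives of $F^o_{(\bar g)}$ lie in $\mathcal R$. Then (2.8) gives $F^o_{(\bar g)}\in\mathcal R$ for $\bar g\ge2$.

**Behavior at infinity.** Let $\bar g\ge2$. By (2.8), $F^o_{(\bar g)}$ has degree $1-\bar g$ in the $\xi_n$ at fixed $z$ and $w$. By (2.3), it has weight $3-3\bar g$ when $z,w,\xi_n$ have weights $1,\ 2,\ 2-2n$.

Suppose that its leading term at infinity is $Cz^m$, with $m\ge0$ and $0\ne C\in A[\xi_p^{-1}]$. Since $\partial_0F^o_{(\bar g)}=O(1/z)$, we have $\partial_0C=0$. The operator (2.2) raises the order of any pole at $\xi_1=0$, so $C$ has no such pole.

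Thus $C$ is a sum of monomials $w^e\prod\xi_n^{e_n}$ of degree $1-\bar g$, in which only $e_p$ can be negative. Such a monomial has weight

$$2e+\sum_n2(p-n)e_n+(2p-2)(\bar g-1)>0 .$$

But $C$ must have weight $3-3\bar g-m<0$. This contradiction shows that $F^o_{(\bar g)}$ vanishes at $z=\infty$.

**Separation of the topologies.** Define

$$\Psi(\mathcal D)=\exp\sum_{2h-2+b>0}\frac{\lambda^{2h-2+b}}{b!}F_{h,b}(\mathcal D^b).$$

For $\mathcal D=[z_1]+\dots+[z_N]$, eq. (2.9) takes the two equivalent forms

$$W(\psi(z_1),\dots,\psi(z_N))=\Delta(z)\,\Psi(\mathcal D)\prod_i\frac{e^{F_{0,1}(z_i)/\lambda}}{\sqrt{S'(z_i)}},\tag{3.8}$$

$$\Psi(\mathcal D)=\frac{\det R_{j-1}(z_i)}{\Delta(z)}\exp\sum_i\sum_{\bar g\ge2}\lambda^{\bar g-1}F^o_{(\bar g)}(z_i).\tag{3.9}$$

The determinant is antisymmetric, so it is divisible by $\Delta(z)$. Hence each order of $\log\Psi$ is a polynomial in the $z_i$ and $1/S'(z_i)$, and the points may coincide. By (3.7), each order is also regular at $z_i=\infty$, and sending $z_i$ to infinity removes $[z_i]$ from $\mathcal D$.

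Now take $\mathcal D=\sum_{i=1}^bn_i[z_i]$. The coefficient of $\lambda^{2h-2+b}$ in $\log\Psi$ is a polynomial in the $n_i$, and its $n_1\cdots n_b$ coefficient is $F_{h,b}$. This coefficient is a finite linear combination of the values at non-negative integers $n_i$. This proves (3.6). We call this last step polarization.

## 4 Generating function for arbitrary topology

### 4.1 The dual spectral curve

Take complex values of the parameters such that $\xi_1\xi_p\ne0$ and the zeros $a$ of $S'$ are simple. Near $a$, let $\bar z\neq z$ be the nearby point with $S(\bar z)=S(z)$. Start from

$$\omega_{0,1}=x\,dS=-\mu_B\,ds,\qquad\omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}.\tag{4.1}$$

With $I=\{z_2,\dots,z_b\}$, the recursion of [14] is

$$\omega_{h,b}(z_1,I)=\sum_a\operatorname*{Res}_{z=a}\frac{dz_1}{z_1-z}\,\frac{\omega_{h-1,b+1}(z,\bar z,I)+\sum'\omega_{h_1,|I_1|+1}(z,I_1)\,\omega_{h_2,|I_2|+1}(\bar z,I_2)}{(x(z)-x(\bar z))\,dS(z)}.\tag{4.2}$$

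The primed sum runs over $h_1+h_2=h$ and $I_1\sqcup I_2=I$, omitting the terms that contain $\omega_{0,1}$.

**Main result.** *For all $h\ge0$ and $b\ge1$ with $2h-2+b>0$,*

$$F_{h,b}(z_1,\dots,z_b)=\int_\infty^{z_1}\!\cdots\!\int_\infty^{z_b}\omega_{h,b}.\tag{4.3}$$

*The open intersection numbers are the Taylor coefficients of (4.3) in $t_n$ and $s_i$, as in (2.4).*

Since (3.6) holds, the values at generic parameters determine $F_{h,b}$ completely.

The amplitudes of minimal gravity in the $\mu_B$ picture obey the same recursion with $x$ and $S$ exchanged [14,20]. There the only residue is at $z=0$. Thus (4.3) is an open $p$–$q$ duality: the Laplace transform acts on each topology as the $x$–$y$ swap.

The recursion can be solved in closed terms. Put $\gamma_a=a/\sqrt{-S''(a)}$ and $\phi_a(z)=\big[\sqrt{-S''(a)}\,(a-z)\big]^{-1}$. The graph expansion of [22], applied to (4.3), gives

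$$F_{h,b}=\sum_{a_i,d_i}C_h(a_1,d_1;\dots;a_b,d_b)\prod_{i=1}^b\partial_{s_i}^{d_i}\phi_{a_i}(z_i).\tag{4.4}$$

Here $C_h$ is a finite sum, over stable graphs of genus $h$ with $b$ legs, of weighted products of closed intersection numbers. It has the following properties [22].

- It vanishes for $\sum d_i>3h-3+b$.
- For $\sum d_i=3h-3+b$ it vanishes unless all $a_i$ equal the same $a$. In that case it is $\gamma_a^{2-2h-b}\langle\tau_{d_1}\cdots\tau_{d_b}\rangle_h^c$.

### 4.2 Loop equations

To derive (4.3), we define $\omega_{h,b}=d_1\cdots d_bF_{h,b}$ for $2h-2+b>0$ and prove (4.2). By continuity we may assume that the critical values of $S$ are distinct. This is a generic condition, as $S=z-z^r$ shows.

Let $z^1,\dots,z^r$ be the solutions of $S(z)=s$, and let $\mathcal F=\sum_j[z^j]$. Written through the $R_j$, eqs. (2.6), (3.1) and (3.8) are identities between rational functions. They therefore hold on every sheet. So the $\psi^j=\psi(z^j)$ are $r$ independent formal solutions of $\hat S\psi^j=s\psi^j$, and $\lambda\partial_s\psi^j=Q\psi^j$.

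Take further generic points $z_1,\dots,z_N$, and put $f_i=\psi(z_i)$ and $\mathcal D=\sum[z_i]$. The monic operator $(\hat S-s)/c$ annihilates the $\psi^j$ and multiplies $f_i$ by $(s_i-s)/c$. Column operations then give

$$W(\psi^1,\dots,\psi^r,f_1,\dots,f_N)=W(\psi^1,\dots,\psi^r)\,W(f_1,\dots,f_N)\prod_i\frac{s_i-s}c.\tag{4.5}$$

For $m=1,2$ consider

$$T_m=\frac{\sum_jW(\psi^1,\dots,\partial_s^m\psi^j,\dots,\psi^r,f_1,\dots,f_N)}{W(\psi^1,\dots,\psi^r,f_1,\dots,f_N)}.\tag{4.6}$$

We claim that $T_m\prod_i(s-s_i)$ is a polynomial in $s$ at each order in $\lambda$. To see this, reduce modulo $\hat S-s$:

$$D^n(1+\epsilon Q^m)\psi^j=\sum_{e<r}B_{ne}(s,\epsilon)D^e\psi^j .$$

The coefficients $B_{ne}$ are polynomial in $s$ and independent of $j$. So every $r\times r$ minor built from the $(1+\epsilon Q^m)\psi^j$ is $W(\psi^1,\dots,\psi^r)$ times a polynomial in $s$. Expand the numerator of (4.6) in such minors, take the term linear in $\epsilon$, and use (4.5) for the denominator. The claim follows.

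**Linear equation.** For $N=0$ the claim says that $\partial_s\log W(\psi^1,\dots,\psi^r)$ is a polynomial. In (3.8), the ratio $\Delta(z^1,\dots,z^r)^2/\prod_jS'(z^j)$ is constant, and $\sum_jF_{0,1}(z^j)$ is a polynomial in $s$. Hence each order of $\log\Psi(\mathcal F)$ is a polynomial in $s$. It vanishes at $s=\infty$ by (3.6), so $\Psi(\mathcal F)=1$.

Since $\prod_j(z_i-z^j)=(s_i-s)/c$, eq. (4.5) now reads $\Psi(\mathcal F+\mathcal D)=\Psi(\mathcal D)$. By continuity this holds for all effective $\mathcal D$, including those that contain multiples of $\mathcal F$. Thus $\Psi(n\mathcal F+\mathcal D)=\Psi(\mathcal D)$ for all $n\geq0$, and polarization gives

$$\sum_{j=1}^rF_{h,b}(z^j,z_2,\dots,z_b)=0\qquad(2h-2+b>0).\tag{4.7}$$

For the two remaining cases, $\sum_j\omega_{0,1}(z^j)/ds$ is a polynomial, and $\sum_j\omega_{0,2}(z^j,z_2)=ds\,ds_2/(s-s_2)^2$.

**Quadratic equation.** Let $g_j(s')$ be the Wronskian (4.5) with only $z=z^j(s)$ replaced by $z'=z^j(s')$. By (3.8) and (4.7),

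$$\frac{g_j(s')}{g_j(s)}=\frac{s'-s}{(z'-z)\sqrt{S'(z')S'(z)}}\ e^{(F_{0,1}(z')-F_{0,1}(z))/\lambda}\ \frac{\Psi(\mathcal D+[z']-[z])}{\Psi(\mathcal D)}\prod_i\frac{z'-z_i}{z-z_i}.\tag{4.8}$$

For $\mathcal D=\sum n_i[z_i]$ write $\int_{\mathcal D}=\sum_in_i\int_\infty^{z_i}$. For $e=1,2$ define

$$\Omega_e=\sum_{h,m\ge0}\frac{\lambda^{2h-2+e+m}}{m!}\underbrace{\int_{\mathcal D}\cdots\int_{\mathcal D}}_{m}\omega_{h,e+m},\tag{4.9}$$

which is a differential in the $e$ remaining variables. Let $\Omega_2^{\rm reg}=\Omega_2-ds\,ds'/(s-s')^2$. Using (3.5), the logarithm of (4.8) is

$$\int_z^{z'}\Omega_1+\frac12\int_z^{z'}\!\!\int_z^{z'}\Omega_2^{\rm reg}+O\big((s'-s)^3\big).$$

Since $T_2=\sum_jg_j''(s)/g_j(s)$, we obtain

$$T_2=\sum_j\Big[\partial_s\frac{\Omega_1(z^j)}{ds}+\frac{\Omega_1(z^j)^2+\Omega_2^{\rm reg}(z^j,z^j)}{ds^2}\Big].\tag{4.10}$$

This is regular at each critical value $s=S(a)$. The polar coefficients of the right side are holomorphic in the $z_i$, so they also vanish when some of the $z_i$ coincide. Hence the regularity holds for all multiplicities $n_i\geq0$.

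By the linear equation, $\sum_j\Omega_1(z^j)/ds$ is regular at $S(a)$, and $\Omega_2^{\rm reg}(z^j,z^j)=-\sum_{j'\ne j}\Omega_2(z^j,z^{j'})$. It follows that

$$\frac1{ds^2}\sum_{j\ne j'}\Big(\Omega_1(z^j)\Omega_1(z^{j'})+\Omega_2(z^j,z^{j'})\Big)$$

is regular at $S(a)$.

Only the two sheets $z,\bar z$ ramify there. The terms that involve neither of them are regular. The terms that involve exactly one have a regular sum, again by the linear equation. So the term with both is regular as well.

Polarize this term and differentiate in the points of $I$. If $\mathcal E$ denotes the numerator in (4.2), we find that

$$\frac{\mathcal E+\omega_{0,1}(z)\,\omega_{h,b}(\bar z,I)+\omega_{0,1}(\bar z)\,\omega_{h,b}(z,I)}{dS(z)^2}\quad\text{is regular at }z=a.\tag{4.11}$$

**The recursion.** By (4.7), $(\omega_{h,b}(z,I)+\omega_{h,b}(\bar z,I))/dS$ is regular at $a$. The difference $x(z)-x(\bar z)$ has a simple zero there, because $x'(a)=a\ne0$. So (4.11) says that $\omega_{h,b}(z,I)$ and $\mathcal E/[(x(z)-x(\bar z))\,dS]$ have the same principal part at $a$.

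By (3.6), $\omega_{h,b}$ has no other poles on the sphere, and Cauchy's formula gives (4.2). The vanishing at infinity in (3.6) fixes the integration constants. This proves (4.3).

### 4.3 Generating function on the pants and on the kettle

**Pants.** One step of (4.2) gives the first expression below. Moving the contour gives the second:

$$F_{0,3}=-\sum_a\frac1{aS''(a)\prod_i(a-z_i)}=\sum_{i=1}^3\frac{1}{z_iS'(z_i)\prod_{j\ne i}(z_i-z_j)}-\frac1{\xi_1z_1z_2z_3}.\tag{4.12}$$

Suppose that only one $t_n$ is non-zero, with $n=p\ge2$. Then $aS''(a)=2-2n$ and $a^{2n-2}=(2n-3)!!/t_n$. Lagrange inversion gives

$$[s^{k_i}]\,\frac1{a-z}=\frac{a^{-k_i-1}}{(2n-1)^{m_i}}\binom{k_i+m_i}{m_i},\qquad m_i=\Big\lfloor \frac{k_i}{2n-2}\Big\rfloor .$$

For $(2n-2)\,l=k+3$ we obtain the product formula

$$\langle\tau_n^l\,\sigma^{(k_1,k_2,k_3)}\rangle_0=\frac{k!\,l!}{|\mathrm{Aut}\,\bar k|\,((2n-3)!!)^l}\prod_{i=1}^3\frac1{(2n-1)^{m_i}}\binom{k_i+m_i}{m_i}.\tag{4.13}$$

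**Kettle.** This is the torus with one boundary. Near $a$, put $S=S(a)+\zeta^2/2$ and $x=\sum x_j\zeta^j$. With $\{z;\zeta\}$ the Schwarzian derivative,

$$\omega_{0,2}(\zeta,-\zeta)=-\Big(\frac1{4\zeta^2}+\frac{\{z;\zeta\}|_{\zeta=0}}6+O(\zeta^2)\Big)d\zeta^2 .$$

By (4.2), the principal part of $F_{1,1}$ at $a$ is

$$\frac1{24x_1\zeta^3}+\Big(\frac{\{z;\zeta\}|_{\zeta=0}}{12x_1}-\frac{x_3}{8x_1^2}\Big)\frac1\zeta.$$

Now consider the following function, which also occurs in the genus one swap formula of [23]:

$$\frac1{24}\Big(\frac1{z^3S'}+\frac{S''}{z^2S'^2}+\frac{S''^2}{zS'^3}-\frac{S'''}{zS'^2}\Big)=\frac{\zeta^{-2}+\beta/\zeta-\beta_\zeta+2\{z;\zeta\}}{24\,\zeta\,x_\zeta},\qquad\beta=\frac{x_{\zeta\zeta}}{x_\zeta}.$$

The right side shows that it has the same principal part at $a$. It vanishes at infinity, and its only other pole is at $z=0$. Subtracting that pole gives

$$F_{1,1}=\frac1{24}\Big(\frac1{z^3S'}+\frac{S''}{z^2S'^2}+\frac{S''^2}{zS'^3}-\frac{S'''}{zS'^2}-\frac1{\xi_1z^3}+\frac{\xi_2}{\xi_1^2z}\Big).\tag{4.14}$$

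**Checks.** The sum $F_{1,1}(z)+\frac16F_{0,3}(z,z,z)$ is

$$F^o_{(2)}=\frac5{24}\Big(\frac1{z^3S'}+\frac{S''}{z^2S'^2}+\frac{S''^2}{zS'^3}-\frac1{\xi_1z^3}\Big)-\frac{S'''}{8zS'^2}+\frac{\xi_2}{24\xi_1^2z}.\tag{4.15}$$

This agrees with eq. (3.12) of [7], whose $\xi_*,t,I_2$ are our $x,\xi_1,-\xi_2$. The first numbers are

$$\langle\tau_3\sigma^{(1,0,0)}\rangle_0=\tfrac16,\quad\langle\tau_3\sigma^{(1)}\rangle_1=\tfrac18,\quad\langle\tau_2^2\sigma^{(1,0,0)}\rangle_0=1,\quad\langle\tau_2^2\sigma^{(1)}\rangle_1=\tfrac5{12}.$$

They match the coefficients of $N^3$ and $N$ given by the constraints [10] of the Kontsevich–Penner model.

### 4.4 Generating function on a sphere with holes

For $h=0$ there is a formula that needs only the disk variable. Let $\partial_{(i)}$ be the derivative $\partial_0$ acting only on $z_i$ and its derivatives. *For every $b\ge3$,*

$$F_{0,b}=\sum_{T}\Big[\prod_{i:\ \nu_i\ge2}\partial_{(i)}^{\,\nu_i-2}\circ\dot z_i\Big]\prod_{\{i,j\}\in T}e_{ij}.\tag{4.16}$$

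The sum runs over the trees on $\{1,\dots,b\}$, and $\nu_i$ is the valence of $i$. The edge weight is $e_{ij}=(z_i-z_j)^{-2}$ if neither end is a leaf, and $e_{ij}=(z_i-z_j)^{-1}$ if $j$ is a leaf. The shape of (4.16) resembles the genus zero swap formula [24], but only disk data enter here.

To derive it, take the alternating sum of $\log\Psi(\sum_{i\in J}[z_i])$ over the subsets $J\subset\{1,\dots,b\}$, with signs $(-1)^{b-|J|}$. This keeps the terms that contain every $z_i$, so its lowest order is $\lambda^{b-2}F_{0,b}$. In (3.9), only the determinant contributes to this sum when $b\ge3$.

Write the determinant as a formal average,

$$\det R_{j-1}(z_i)=\Big\langle\exp\sum_{i<j}\log(y_j-y_i)\Big\rangle,$$

where the $y_i$ are independent and $\langle y_i^m\rangle=R_m(z_i)$. The $m$-th cumulant of $y_i$ is

$$D^m\log\psi(z_i)=\lambda^{m-1}\big(\partial_0^{m-1}z_i+O(\lambda)\big).$$

Expand around $y_i=z_i$. The logarithm of the average is a sum over connected bipartite graphs, whose vertices are cumulants and interactions $\log(y_j-y_i)$.

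A graph with $n$ interactions has order at least $\lambda^{n-1}$, and only trees reach this order. A connected graph that contains all $b$ labels has $n\ge b-1$. So at order $\lambda^{b-2}$ the interactions form a tree $T$ on the labels. At each label $i$, the $\nu_i$ incident interactions are joined into a tree by cumulants of $y_i$.

It remains to sum these trees in one variable. For an interaction $\epsilon f(y)$, their GF is the critical value in $y$ and $\eta$ of

$$\epsilon f(y)-y\eta+\sum_{m\ge1}\frac{\eta^m}{m!}\partial_0^{m-1}z .$$

The critical point satisfies $y=z(t_0+\eta)$ and $\eta=\epsilon f'(y)$, and the $\epsilon$-derivative of the critical value is $f(y)$. Lagrange inversion gives the critical value as

$$\epsilon f(z)+\sum_{\nu\ge2}\frac{\epsilon^\nu}{\nu!}\,\partial_0^{\nu-2}\big(\dot z\,f'(z)^\nu\big).$$

Polarize in $f$ and apply the result at each vertex of $T$. This gives (4.16). For $b=3$, eqs. (4.16) and (3.3) reproduce (4.12).

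### 4.5 Many boundary points

Take $t_0=t_1=0$, with $t_2,t_p>0$ and the other $t_n\ge0$. Assume that $S'$ has simple zeros. By (2.3), each Taylor coefficient of $F_{h,b}$ in the $s_i$ is then a polynomial in $t_2,\dots,t_p$.

Let $a$ be the positive zero of $S'$, and put $s_c=S(a)$ and $\gamma=a/\sqrt{-S''(a)}$. *For fixed $h,b$ with $2h-2+b>0$, and for $k\equiv b \pmod 2$,*

$$\Big[\prod_is_i^{k_i}\Big]F_{h,b}=2\gamma^{2-2h-b}\prod_i\frac{s_c^{-k_i}}{\sqrt{2\pi s_ck_i}}\ \sum_{d}\langle\tau_{d_1}\cdots\tau_{d_b}\rangle^c_h\prod_i\Big(\frac{k_i}{s_c}\Big)^{d_i}\Big(1+O\big(\tfrac1{\min k_i}\big)\Big).\tag{4.17}$$

For the other parity the coefficient vanishes by (2.3).

To prove (4.17), note that $z=s\,\varphi(z)$, where $\varphi=z/S(z)$ has non-negative coefficients and period two. By the inverse function schema [25], the dominant singularities of $z(s)$ are square roots at $\pm s_c$. Also $|z(s)|\le a$ for $|s|\le s_c$. Since $t_2>0$, all zeros of $S'$ other than $\pm a$ satisfy $|z|>a$.

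Near $s_c$ we have $\phi_a=(2(s_c-s))^{-1/2}+O(1)$. Singularity analysis therefore gives

$$[s^n]\,\partial_s^d\phi_a=\frac{s_c^{-n}}{\sqrt{2\pi s_cn}}\Big(\frac n{s_c}\Big)^d\big(1+O(1/n)\big).$$

For $-a$ the coefficient has the same absolute value. For the other zeros it is smaller by a factor $O(1/n)$.

Insert these estimates into (4.4). The top terms at $a$ and $-a$ contribute equally, because $F_{h,b}$ has parity $(-1)^b$. The top polynomial in the $k_i$ has non-negative coefficients and contains each $k_i^{3h-3+b}$. So the terms of lower degree are smaller by a factor $O(1/k)$. This proves (4.17).

## 5 Summary and discussion

We determined the GF of open intersection theory for every topology and every distribution of the boundary points. The disk and cylinder formulas of [6] are the initial data of a topological recursion on the dual curve, and all other GFs follow from (4.3). Each order $F^o_{(\bar g)}$ is the finite sum (2.5) of their diagonals. The planar GFs have the closed form (4.16).

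Closed intersection numbers return in (4.17). A boundary with $k_i$ marked points acts there as a puncture with the insertion $(1-k_i\psi_i/s_c)^{-1}$, where $\psi_i$ is the cotangent line class. It would be interesting to explain this geometrically.

The derivation takes the results quoted in section 2 and the matrix integral of [8] as its input. It says nothing about the Liouville worldsheet description of minimal gravity. The arguments of section 4.2 use little about $Q$ except that it is a differential operator. We therefore expect an analogue for open $r$-spin theory, but we have not proved one.

## A Wronskian formula from the matrix integral

We set $\lambda=1$; it is restored by (2.3). Let $\Lambda$ be a positive diagonal $M\times M$ matrix, and put $T_m=\frac1m\mathrm{tr}\,\Lambda^{-m}$ and $t_n=(2n+1)!!\,T_{2n+1}$. Let $\langle\cdot\rangle_H$ be the normalized Gaussian average over Hermitian $H$ with weight $e^{-\frac12\mathrm{tr}H^2\Lambda}$.

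For $N\times N$ matrices $Z,Y$ and $\Theta=\mathrm{diag}(s_1,\dots,s_N)$, define

$$\langle\!\langle f\rangle\!\rangle=\Big\langle e^{\frac16\mathrm{tr}H^3}\,\Big[e^{2\,\mathrm{tr}\,\partial_Z\partial_Y}\big(e^{\frac16\mathrm{tr}Z^3}f\big)\Big]_{Y=0,\,Z=\Theta}\Big\rangle_H .$$

The square bracket is the formal complex Gaussian integral of [8], with $Y=\bar Z^t$ and source $e^{\frac12\mathrm{tr}\,\Theta Y}$. Put

$$X=\Lambda-H,\quad U=X\otimes1-1\otimes Z,\quad V=X\otimes1+1\otimes Z,\quad K=\sqrt{\Lambda^2\otimes1-1\otimes Y}.$$

Let $\tilde\tau$ be $e^{F^c}$ times the left side of (2.9). It is the very refined partition function of [8] at $q_m=\mathrm{tr}\,\Theta^m$. Section 3 of that paper proves that, as a series in $\Lambda^{-1}$,

$$\tilde\tau=\Big\langle\!\!\Big\langle\frac{\det(K+V)}{\det(K+U)}\Big\rangle\!\!\Big\rangle.\tag{A.1}$$

**Simplifying the integrand.** Wang [9] proposed the integrand $\det K/\det U$ and proved that it is equivalent to (A.1) for $N=1$. We need the equivalence for all $N$. Consider the interpolation

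$$G_\theta=\frac{\det(K+\theta V)}{\det(U+\theta K)},\qquad0\le\theta\le1.$$

Both matrices start with $(1+\theta)\Lambda\otimes1$, so $G_\theta$ is a well-defined series. Put $E=(U+\theta K)^{-1}$, $J=(K+\theta V)^{-1}$ and $C=EJ$. Since $V(U+\theta K)-(K+\theta V)K=UV-K^2$, we have

$$\partial_\theta\log G_\theta=\mathrm{Tr}\,C(UV-K^2),\qquad UV-K^2=(X^2-\Lambda^2)\otimes1+1\otimes(Y-Z^2).$$

Integration by parts gives

$$\langle\!\langle(X^2-\Lambda^2)_{ji}f\rangle\!\rangle=2\langle\!\langle\partial_{X_{ij}}f\rangle\!\rangle,\qquad\langle\!\langle(Y-Z^2)_{\beta\alpha}f\rangle\!\rangle=2\langle\!\langle\partial_{Z_{\alpha\beta}}f\rangle\!\rangle.$$

Let the subscripts $M$ and $N$ denote the partial traces of size $M$ and $N$. Then

$$\partial_\theta\langle\!\langle G_\theta\rangle\!\rangle=2\Big\langle\!\!\Big\langle\sum_{i,j}\partial_{X_{ij}}\big(G_\theta(C_M)_{ij}\big)+\sum_{\alpha,\beta}\partial_{Z_{\alpha\beta}}\big(G_\theta(C_N)_{\alpha\beta}\big)\Big\rangle\!\!\Big\rangle.\tag{A.2}$$

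Direct differentiation gives

$$\partial_{X_{ij}}\log G_\theta=(\theta J_M-E_M)_{ji},\qquad\partial_{Z_{\alpha\beta}}\log G_\theta=(\theta J_N+E_N)_{\beta\alpha},$$

$$\sum_{i,j}\partial_{X_{ij}}(C_M)_{ij}=-\mathrm{tr}\,C_N(E_N+\theta J_N),\qquad\sum_{\alpha,\beta}\partial_{Z_{\alpha\beta}}(C_N)_{\alpha\beta}=\mathrm{tr}\,C_M(E_M-\theta J_M).$$

The four contributions to (A.2) cancel in pairs. Hence $\tilde\tau=\langle\!\langle G_1\rangle\!\rangle=\langle\!\langle G_0\rangle\!\rangle=\langle\!\langle\det K/\det U\rangle\!\rangle$.

Now $\det K=\det\Lambda^N\exp(-\sum_mT_{2m}\mathrm{tr}\,Y^m)$, and $Y$ acts as $2\partial_Z$. By Harish-Chandra's formula [26], an invariant operator $g(\partial_Z)$ acts on invariant functions as $\Delta(s)^{-1}\circ g(\partial_{s_1},\dots,\partial_{s_N})\circ\Delta(s)$. Therefore

$$\Delta(s)\,\tilde\tau=\prod_{i=1}^N\mathcal O_{s_i}\cdot\Delta(s)\,\tau(s_1,\dots,s_N),\qquad\mathcal O_s=e^{-\sum_mT_{2m}(2\partial_s)^m}\circ e^{s^3/6},\tag{A.3}$$

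where

$$\tau(s_1,\dots,s_N)=\det\Lambda^N\Big\langle e^{\frac16\mathrm{tr}H^3}\det f(X)\Big\rangle_H,\qquad f(y)=\prod_{i=1}^N(y-s_i)^{-1}.$$

**The Wronskian.** The standard determinant formula for Kontsevich integrals [2,10] is

$$\tau=\frac{\det\Lambda^N}{\Delta(\Lambda)}\det\big([y^{j-1}f](\Lambda_i)\big),\qquad[f](\ell)=\sqrt{\frac\ell{2\pi}}\int f(\ell-\eta)\,e^{\eta^3/6-\ell\eta^2/2}d\eta .$$

Let $\tau_s$, $\tau_{s'}$ and $\tau_{ss'}$ be the same integrals with $f$ replaced by

$$f_s=\frac f{y-s},\qquad f_{s'}=\frac f{y-s'},\qquad \frac f{(y-s)(y-s')}=\frac{f_{s'}-f_s}{s'-s}.$$

After column operations, the determinant for $\tau_s$ has the columns $[f_s],[f],[yf],\dots$. The determinant for $(s'-s)\tau_{ss'}$ has the columns $[f_{s'}],[f_s],[f],[yf],\dots$.

Add one eigenvalue $\ell$ to $\Lambda$, and mark by $+$ the resulting shift $T_m\to T_m+\ell^{-m}/m$. Apply the three-term Plücker relation to the columns $[f_{s'}]$, $[f_s]$, $[y^{M-1}f]$ and the last unit vector. The common columns are $[f],\dots,[y^{M-2}f]$. The result is

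$$(s'-s)\,\tau^+_{ss'}\,\tau=\ell\,\big(\tau_s\tau^+_{s'}-\tau_{s'}\tau_s^+\big).$$

As $\ell\to\infty$ this becomes $(s'-s)\tau_{ss'}\tau=W(\tau_s,\tau_{s'})$, since $T_1=t_0$. For $N=0$ we have $\tau=e^{F^c}$. Jacobi's identity for Wronskians and induction on $N$ now give

$$\Delta(s)\,\tau(s_1,\dots,s_N)=e^{F^c}\,W\big(e^{-F^c}\tau(s_1),\dots,e^{-F^c}\tau(s_N)\big).$$

Finally, $\mathcal O_s$ commutes with $\partial_0$ and with $e^{F^c}$. Eq. (A.3) at $N=1$ says that $\mathcal O_s\,e^{-F^c}\tau(s)=\psi(s)$. Substituting into (A.3) gives (2.9).
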